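\documentclass{amsart}
\usepackage{amssymb}
\usepackage{thmtools}
\usepackage[breaklinks]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\poly}{\Pi}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\re}{Re}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lemma}
\declaretheorem[name=Proposition,sibling=thm]{proposition}
\declaretheorem[name=Corollary,sibling=thm]{corollary}
\declaretheorem[name=Remark,sibling=thm,style=remark]{remark}

\begin{document}
\title[Sharp orthogonal polynomial projection error]{Sharp Sobolev bounds on the orthogonal polynomial projection error in the ball and in star-shaped domains}
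\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact order of the error of the Gegenbauer-weighted $\LL^2$-orthogonal projector onto polynomials of degree at most $N$ in the unit ball, as an operator from the weighted Sobolev space of order $l$ to that of order $r$, for all real $0\le r\le l$.
This proves that the known bound is optimal for every $r\ge1$ and lowers its exponent for every $0<r<1$.
The same upper bounds hold, with optimal exponents and for a wide class of weights, in every bounded domain that is star-shaped with respect to a ball.
They fail in general Lipschitz domains, even in those that are star-shaped with respect to a point.
\end{abstract}
\maketitle

\section{Introduction}

Canuto and Quarteroni \cite{CQ} showed in 1982 that the $N$-th partial sum $S_Nu$ of the Legendre series of a function $u$ obeys, for real $0\le r\le l$,
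\begin{equation}\label{old}
\norm{u-S_Nu}_{\HH^r}\le CN^{e(l,r)}\norm{u}_{\HH^l},
\qquad
e(l,r)=\begin{cases}3r/2-l&\text{if }r\le1,\\2r-1/2-l&\text{if }r\ge1.\end{cases}
\end{equation}
After work on Gegenbauer weights in the interval \cite{Guo} and in the disk \cite{Disk}, Figueroa \cite[Th.~1.1 and Cor.~4.3]{Ball} proved \eqref{old} in the unit ball $B^d$ of $\Real^d$ with the weight $W_\alpha(x)=(1-\abs{x}^2)^\alpha$, $\alpha>-1$, and left its optimality open.

Our aim is to find the true size of this error and to see how far it depends on the domain.
We need the following notation.
Let $\Omega\subset\Real^d$ be a bounded domain and $w$ a positive integrable weight on it.
For integer $k\ge0$, $\HH^k_w$ is the Sobolev space with squared norm $\norm{u}_k^2=\sum_{i=0}^k\int_\Omega\abs{\nabla_iu}^2w$; thus $\HH^0_w=\LL^2_w$.
As in \cite{Ball}, $\HH^{k+\theta}_w:=[\HH^k_w,\HH^{k+1}_w]_\theta$ for $0<\theta<1$, and its norm is $\norm{\cdot}_{k+\theta}$.
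Let $S_N$ be the $\LL^2_w$-orthogonal projector onto the space $\poly^d_N$ of polynomials of total degree at most $N$.
We shall compare
\begin{equation*}
\Err_N(l,r):=\sup_{0\ne u\in\HH^l_w}\frac{\norm{u-S_Nu}_r}{\norm{u}_l}
\end{equation*}
with
\begin{equation*}
\Lambda_N(l,r):=\begin{cases}
N^{r-l}&\text{if }r<1/2,\\
\log N&\text{if }r=l=1/2,\\
N^{1/2-l}\sqrt{\log N}&\text{if }r=1/2<l,\\
N^{2r-1/2-l}&\text{if }r>1/2.
\end{cases}
\end{equation*}

\begin{thm}\label{thm:ball}
Let $d\ge1$, $\alpha>-1$ and $(\Omega,w)=(B^d,W_\alpha)$.
For all real $0\le r\le l$ there exist $c,C>0$, depending only on $d$, $\alpha$, $l$ and $r$, such that
\begin{equation*}
(\forall\,N\ge2)\quad c\,\Lambda_N(l,r)\le\Err_N(l,r)\le C\,\Lambda_N(l,r).
\end{equation*}
\end{thm}

For the upper bound the symmetry of the ball can be dispensed with.
Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$.
We call $(\Omega,w)$ \emph{admissible} if $\Omega$ is star-shaped with respect to every point of some open ball $B\subset\Omega$ and there are $\kappa\ge0$ and $C>0$ such that, for all $x,y\in\Omega$, $c\in B$ and $0\le t<1$,
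\begin{gather}
w((1-t)x+tc)\ge(1-t)^\kappa\,w(x),\label{monotone}\\
w(x)\le C\,(1+\abs{x-y}/\delta(y))^\kappa\,w(y).\label{tempered}
\end{gather}
In every such $\Omega$ the weights $\delta^\alpha$, $\alpha\ge0$, qualify, and $w=1$ is among them.
If $\Omega$ is convex, so does every finite product of nonnegative powers of positive concave functions.
This covers $W_\alpha$ with $\alpha\ge0$ and Jacobi weights with nonnegative exponents on convex polytopes.

\begin{thm}\label{thm:star}
Let $(\Omega,w)$ be admissible.
For all real $0\le r\le l$ there exists $C=C(\Omega,w,l,r)>0$ such that
\begin{equation*}
(\forall\,N\ge2)\quad\Err_N(l,r)\le C\,\Lambda_N(l,r).
\end{equation*}
The power of $N$ is optimal for each admissible pair: $\inf_{N\ge2} N^{l-r}\Err_N(l,r)>0$ and, if $r>1/2$, $\limsup_{N\to\infty}\Err_N(l,r)/\Lambda_N(l,r)>0$.
\end{thm}

One might expect this to persist in all bounded Lipschitz domains, where the inequalities of Jackson and Markov give the crude bound $\Err_N(l,r)\le CN^{2r-l}$ for $w=1$.
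In that generality, however, the crude exponent is the right one.

\begin{thm}\label{thm:Lipschitz}
Let $d\ge6$, $0<r\le l$ and $\varepsilon>0$.
There exist a bounded Lipschitz domain $\Omega\subset\Real^d$, star-shaped with respect to the origin, and $c>0$ such that, with $w=1$,
\begin{equation*}
(\forall\,N\ge2)\quad\Err_N(l,r)\ge c\,N^{2r-l-\varepsilon}.
\end{equation*}
\end{thm}

\autoref{thm:ball} lowers the exponent in \eqref{old} by $\min(r,1-r)/2$ when $0<r<1$, apart from the logarithms at $r=1/2$.
In particular, the orthogonal expansion of every member of $\HH^r_{W_\alpha}$ converges in that space if and only if $r<1/2$.
We have not found this in the literature even for Legendre series.
For $r\ge1$ the theorem says that \eqref{old} cannot be improved.
That was known for $r=1$, integer $l$ and $d\le2$ (see \cite[Th.~3.13]{Disk} and \cite[Rem.~4.5]{Ball}), and for $r=l=1$ and all $d$ by Benavides and Figueroa \cite[Th.~5.4]{BF}, who also treat reflection-invariant weights in Dunkl--Sobolev norms.
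Optimality for all integers $1\le r\le l$ was conjectured for the disk in \cite{Disk} on numerical evidence.

The earlier instances of \autoref{thm:star} that we know of concern domains with classical orthogonal polynomials.
Besides those above, they include cubes \cite{CQ}, Jacobi weights in the interval \cite{Xu} and, for $r=1$ and $w=1$, triangles and tetrahedra \cite[Lem.~6.4]{EW}.
The last result rests on the trace estimates of Chernov \cite{Chernov} and of Melenk and Wurzer \cite{MW}, which \autoref{cor:trace} extends to all domains star-shaped with respect to a ball.

All of our upper bounds come from one endpoint estimate: the $S_N$ are uniformly bounded from the Besov space $B^{1/2}_{2,1}$ to $B^{1/2}_{2,\infty}$.
We prove it by comparing the error with its images under homotheties, which preserve $\poly^d_N$.
This is modeled on the variational difference quotient method that Savar\'e \cite{Savare} used for elliptic problems in Lipschitz domains.
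Its infinitesimal version is the integration by parts with $x\cdot\nabla$ in \cite[Prop.~3.4]{Ball}, and the multiplicative form of the estimate follows \cite{MW}.
To reach $\alpha<0$ in the ball we show that the $\HH^1_{W_\alpha}$ norm has a description in terms of expansion coefficients in which $\alpha$ does not appear.
That description also yields the lower bounds.

In \autoref{sec:spaces} we collect facts about the spaces involved and construct a polynomial approximation operator.
In \autoref{sec:core} we prove the endpoint estimate and the inverse inequalities that go with it.
\autoref{thm:ball} and \autoref{thm:star} are proved in \autoref{sec:main}, and \autoref{thm:Lipschitz} in \autoref{sec:counter}.

Functions are complex-valued.
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the domain, the weight and fixed parameters such as $l$ and $r$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

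\section{Weighted Sobolev spaces and polynomial approximation}\label{sec:spaces}

Until the end of \autoref{sec:main}, $(\Omega,w)$ is either admissible or equal to $(B^d,W_\alpha)$ with $-1<\alpha<0$.
In both cases $w$ is locally bounded above and below.
We denote the inner product of $\LL^2_w$ by $\langle\cdot,\cdot\rangle$, the orthogonal complement of $\poly^d_{n-1}$ in $\poly^d_n$ by $\VV_n$, and the orthogonal projector onto $\VV_n$ by $\proj_n$.

Let $K(t,u)=\inf_{v\in\HH^1_w}(\norm{u-v}_0+t\norm{v}_1)$.
Complex and quadratic real interpolation agree for Hilbert spaces, so
\begin{equation}\label{Knorm}
(\forall\,s\in(0,1))\quad\norm{u}_s^2\asymp\int_0^1t^{-2s}K(t,u)^2\,\frac{\mathrm dt}{t},
\end{equation}
and $K(t,u)\lesssim t^s\norm{u}_s$ for $0\le s\le1$.
The Besov spaces $\BB_q:=(\LL^2_w,\HH^1_w)_{1/2,q}$, $q\in\{1,\infty\}$, are normed by
\begin{equation*}
\norm{u}_{\BB_1}=\int_0^1t^{-1/2}K(t,u)\,\frac{\mathrm dt}{t},
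\qquad
\norm{u}_{\BB_\infty}=\sup_{t>0}t^{-1/2}K(t,u).
\end{equation*}
We use the following standard facts \cite[Ch.~3--4]{BL}.
\begin{itemize}
\item[(I1)] A linear map $T$ from $\HH^1_w$ to a Banach space with $\norm{Tu}^2\le\norm{u}_0\norm{u}_1$ extends to $\BB_1$, in which $\HH^1_w$ is dense, with norm $\lesssim1$.
\item[(I2)] $(\LL^2_w,\BB_q)_{2s,2}=\HH^s_w$ for $0<s<1/2$ and $q\in\{1,\infty\}$.
\item[(I3)] If $k$ is an integer, $k<l\le k+1$, $0\le\theta\le1$ and $r=(1-\theta)k+\theta l$, then $\norm{u}_r\lesssim\norm{u}_k^{1-\theta}\norm{u}_l^\theta$.
\end{itemize}

After a translation, $\Omega$ is star-shaped with respect to $B=B(0,2\rho)$ for some $\rho>0$.
We fix $0\le\varphi\in\CC^\infty_c(B(0,\rho))$ with $\int\varphi=1$ and set, for $c\in B$ and $0\le t\le1$,
\begin{equation*}
T_{c,t}u(x):=u((1-t)x+tc),\qquad A_tu:=\int\varphi(c)\,T_{c,t}u\dd c.
\end{equation*}
If $x\in\Omega$ and $c\in\operatorname{supp}\varphi$, the point $y=(1-t)x+tc$ lies in $\Omega$ and satisfies $\delta(y)\ge\rho t$ and $\abs{x-y}\lesssim t$.

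\begin{lemma}\label{lem:kernel}
If $M$ is large enough, the integral operators with kernels
\begin{equation*}
G_t(x,y)=t^{-d}(1+\abs{x-y}/t)^{-M}\,\mathbf 1_{\{\delta(y)\ge\rho t\}},\qquad x,y\in\Omega,
\end{equation*}
with respect to Lebesgue measure are bounded on $\LL^2_w$ uniformly in $t\in(0,1]$.
\begin{proof}
As $\int G_t(x,y)\dd y\lesssim1$, the Cauchy--Schwarz inequality reduces the claim to $\int_\Omega G_t(x,y)w(x)\dd x\lesssim w(y)$.
In the admissible case this follows from \eqref{tempered} if $M>d+\kappa$.
In the other case $w\asymp\delta^\alpha$ with $-1<\alpha<0$, and the points with $\delta(x)\ge\delta(y)/2$ contribute $\lesssim\delta(y)^\alpha$.
The remaining points lie in the shells $R\le\abs{x-y}<2R$ with $R=2^{k-1}\delta(y)$, $k\ge0$.
The integral of $w$ over such a shell is $\lesssim R^{d+\alpha}$, so the shell contributes $\lesssim(t/R)^{M-d}\delta(y)^\alpha$.
These bounds sum to $\lesssim\delta(y)^\alpha$.
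\end{proof}
\end{lemma}

The next result is of Jackson type.
Its proof combines averaged Taylor expansions \cite{DS} with a smooth Fourier cutoff.

\begin{lemma}\label{lem:Jackson}
Given an integer $m\ge2$ there exist linear operators $R_N\colon\LL^2_w\to\poly^d_N$, $N\ge1$, such that for all real $0\le r\le l\le m-1$,
\begin{equation*}
\norm{u-R_Nu}_r\lesssim N^{r-l}\norm{u}_l
\qquad\text{and}\qquad
\norm{R_Nu}_l\lesssim N^l\norm{u}_0.
\end{equation*}
\begin{proof}
For $N<m$ we take $R_N=0$, so let $N\ge m$.
By scaling we may assume that $\overline\Omega\subset(-1/2,1/2)^d$.
We fix $\chi\in\CC_c^\infty((-1,1)^d)$ equal to $1$ on $\Omega$ and an integer $M>m$ as in \autoref{lem:kernel}.
Below, $i$ and $k$ are nonnegative integers.

For a multi-index $\gamma$ let $\Phi_\gamma(x,c)=\chi(x)\varphi(c)(x-c)^\gamma$ and, for $x\in\Omega$,
\begin{equation*}
A^\gamma_tf(x):=\int\Phi_\gamma(x,c)\,T_{c,t}f(x)\dd c=\int_{\{y\in\Omega\,:\,\delta(y)\ge\rho t\}}k_t(x,y)f(y)\dd y,
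\end{equation*}
where $k_t(x,y)=t^{-d}\Phi_\gamma(x,x+(y-x)/t)$.
This kernel vanishes unless $\abs{x-y}\lesssim t$, and its $x$-derivatives of order $k$ are $O(t^{-d-k})$.
By \autoref{lem:kernel},
\begin{equation}\label{Abound}
\norm{A^\gamma_tf}_k\lesssim t^{-k}\norm{f}_0.
\end{equation}

\emph{Step 1: approximation of the kernel.}
Let $Nt\ge1$ and $y\in\Omega$.
Put $\psi(\theta)=k_t(\cos\theta,y)$ on $(0,\pi)^d$, with the cosine acting entrywise, and $\psi=0$ elsewhere.
Then $\psi(\theta)=t^{-d}\psi_0((\theta-\arccos y)/t)$, where $\psi_0$ stays in a bounded subset of $\CC_c^\infty(\Real^d)$.
Let $\eta$ be smooth, equal to $1$ near $0$ and supported in $\{\sum_i\abs{\xi_i}\le1\}$, and define $\psi_N$ by $\widehat{\psi_N}=\eta(\cdot/N)\widehat\psi$.
Every Schwartz seminorm of $(1-\eta(\cdot/(Nt)))\widehat{\psi_0}$ is $O((Nt)^{-M})$, whence
\begin{equation*}
\abs{\nabla_k(\psi-\psi_N)(\theta)}\lesssim t^{-d-k}(Nt)^{-M}(1+\abs{\theta-\arccos y}/t)^{-M}.
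\end{equation*}
Sum $\psi_N$ over all sign changes of the variables and all translations by $2\pi\mathbb Z^d$.
The result is a trigonometric polynomial, even in each variable, with frequencies in $\{\sum_i\abs{\xi_i}\le N\}$.
It therefore equals $k_{t,N}(\cos\theta,y)$ for some $k_{t,N}(\cdot,y)\in\poly^d_N$.
The same summation turns $\psi$ into $k_t(\cos\theta,y)$.
For $x,y\in\Omega$ the images of $\arccos y$ other than itself are at distance $\gtrsim1$ from $\arccos x$, so the $x$-derivatives of order $k$ of $k_t-k_{t,N}$ are $\lesssim t^{-d-k}(Nt)^{-M}(1+\abs{x-y}/t)^{-M}$.
Replacing $k_t$ by $k_{t,N}$ we obtain operators $A^\gamma_{t,N}$ with range in $\poly^d_N$ and, by \autoref{lem:kernel},
\begin{equation}\label{Aapprox}
\norm{A^\gamma_tf-A^\gamma_{t,N}f}_k\lesssim t^{-k}(Nt)^{-M}\norm{f}_0.
\end{equation}

\emph{Step 2: smooth functions.}
Let $f\in\CC^\infty(\Omega)\cap\HH^m_w$.
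Expanding $t\mapsto T_{c,t}f(x)$ about $t=1$, evaluating at $t=0$ and averaging in $c$, we get
\begin{equation*}
f=Qf+\sum_{\abs\gamma=m}\frac m{\gamma!}\int_0^1t^{m-1}A^\gamma_t\partial^\gamma f\dd t,
\end{equation*}
where $Qf\in\poly^d_{m-1}$ is linear in $f$.
Define $P_Nf\in\poly^d_N$ by the same formula with $A^\gamma_{t,N}$ in place of $A^\gamma_t$ and the integral restricted to $(1/N,1)$.
By \eqref{Abound} and \eqref{Aapprox}, for $k<m$,
\begin{equation}\label{PN}
\norm{f-P_Nf}_k\lesssim\norm{f}_m\int_0^1t^{m-1-k}\min(1,(Nt)^{-M})\dd t\lesssim N^{k-m}\norm{f}_m.
\end{equation}

\emph{Step 3: general functions.}
We have $\partial^\gamma A_t=(1-t)^{\abs\gamma}A_t\partial^\gamma$ and $u-A_tu=\sum_{\abs\gamma=1}\int_0^tA_s^\gamma\partial^\gamma u\dd s$.
With \eqref{Abound} these give $\norm{A_tu}_i\lesssim t^{k-i}\norm{u}_k$ for $k\le i$ and $\norm{u-A_tu}_k\lesssim t\norm{u}_{k+1}$.
Hence $Z_N:=I-(I-A_{1/N})^m$, which takes values in $\CC^\infty(\Omega)$, satisfies
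\begin{equation*}
\norm{u-Z_Nu}_k\lesssim N^{k-i}\norm{u}_i,\qquad\norm{Z_Nu}_i\lesssim N^{i-k}\norm{u}_k\qquad(k\le i\le m).
\end{equation*}
By \eqref{PN}, $R_N:=P_NZ_N$ has the stated properties for integer $r$ and $l$.
For non-integer $l$, interpolation gives the second bound, and also the first one when $r=l$ or $r$ is an integer.
The other values of $r$ follow from (I3).
\end{proof}
\end{lemma}

We always take $m$ large enough for the orders at hand.
Applying the lemma to each term of a splitting $u=(u-v)+v$ gives
\begin{equation}\label{RK}
\norm{u-R_Lu}_0+L^{-1}\norm{R_Lu}_1\lesssim K(1/L,u).
\end{equation}
Writing $u=R_Lu+(u-R_Lu)$ with $L=\lceil1/t\rceil$ we deduce that, for $r\ge1$,
\begin{equation}\label{absorb}
(\forall\,t>0)\quad\norm{u}_1\lesssim t^{-1}K(t,u)+t^{r-1}\norm{u}_r,
\end{equation}
the case $t>1$ being trivial.

\section{Homotheties, changes of weight and an endpoint estimate}\label{sec:core}

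We start with the tool that handles the ball.
Let $(Y_{m,\nu})_\nu$ be a basis of the homogeneous harmonic polynomials of degree $m$ that is orthonormal on the unit sphere (if $d=1$, only $m=0,1$ occur).
Let $b=m+d/2-1\ge-1/2$, and let $P_j$ be the orthonormal polynomials, with positive leading coefficients, of the weight $\omega(t)=\frac12t^b(1-t)^\alpha$ on $(0,1)$.
The polynomials
\begin{equation*}
p^\alpha_{m,\nu,j}(x)=Y_{m,\nu}(x)P_j(\abs{x}^2)\in\VV_{m+2j}
\end{equation*}
form an orthonormal basis of $\LL^2_{W_\alpha}$ \cite[\S~5.2]{DX}.

\begin{proposition}\label{pro:coefficients}
Let $(\Omega,w)=(B^d,W_\alpha)$ with $\alpha>-1$.
For every polynomial $u=\sum c_{m,\nu,j}\,p^\alpha_{m,\nu,j}$,
\begin{equation}\label{tails}
\norm{u}_1^2\asymp\sum_{m,\nu}\sum_{i\ge0}\Bigl\lvert\sum_{j\ge i}(m+2j+1)\,c_{m,\nu,j}\Bigr\rvert^2.
\end{equation}
\begin{proof}
Let $E=x\cdot\nabla$.
By Lagrange's identity,
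\begin{equation*}
\abs{\nabla u}^2=(1-\abs x^2)\abs{\nabla u}^2+\sum_{i<j}\abs{(x_i\partial_j-x_j\partial_i)u}^2+\abs{Eu}^2.
\end{equation*}
The weak form of the differential equation of the spaces $\VV_n$ \cite[\S~2]{Ball} gives
\begin{multline}\label{eigen}
\int_{B^d}\Bigl((1-\abs x^2)\abs{\nabla u}^2+\sum_{i<j}\abs{(x_i\partial_j-x_j\partial_i)u}^2\Bigr)W_\alpha\\
=\sum_nn(n+d+2\alpha)\norm{\proj_nu}_0^2.
\end{multline}
So, with $\mathcal N=\sum_nn\proj_n$,
\begin{equation}\label{split}
\norm{u}_1^2\asymp\norm{(\mathcal N+1)u}_0^2+\norm{(E-\mathcal N)u}_0^2.
\end{equation}
Both operators preserve the span of the basis elements with given $(m,\nu)$.
We may thus fix $(m,\nu)$ and drop it from the notation, as long as the constants do not depend on it.
Let $n_j=m+2j$ and $a_j=P_j(1)>0$.

We first compute $E-\mathcal N$.
Let $f=tP_j'+(j+\alpha+b+1)P_j$.
For $0\le k<j$, integration by parts gives
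\begin{equation*}
\int_0^1f\,(1-t)t^k\omega=\int_0^1P_j\,\bigl[(j+\alpha-k)t^k+(k+1-j)t^{k+1}\bigr]\omega=0.
\end{equation*}
As $1-t$ divides $P_i-a_i$, it follows that $\int fP_i\omega=a_i\int f\omega$ for $i\le j$.
Comparing leading coefficients, $\int fP_j\omega=2j+\alpha+b+1$.
Hence $tP_j'-jP_j=(2j+\alpha+b+1)\sum_{i<j}(a_i/a_j)P_i$; that is,
\begin{equation}\label{Euler}
(E-\mathcal N)p^\alpha_j=(2n_j+d+2\alpha)\sum_{i<j}\frac{a_i}{a_j}\,p^\alpha_i.
\end{equation}

By \cite[Eqs.~(4.1.1) and (4.3.3)]{Szego},
\begin{equation*}
a_j^2=\frac{2(2j+\alpha+b+1)\,\Gamma(j+\alpha+b+1)\,\Gamma(j+\alpha+1)}{\Gamma(\alpha+1)^2\,\Gamma(j+b+1)\,j!},
\end{equation*}
where for $j=0$ we read $(\alpha+b+1)\Gamma(\alpha+b+1)$ as $\Gamma(\alpha+b+2)$.
Therefore, uniformly in $b\ge-1/2$,
\begin{equation*}
a_j^2\asymp(j+1)^\alpha(j+b+1)^{\alpha+1}
\quad\text{and}\quad
\epsilon_j:=\frac{a_j}{a_{j+1}}-1=O\Bigl(\frac1{j+1}\Bigr).
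\end{equation*}
In particular $a_i/a_j\lesssim((i+1)/(j+1))^{\alpha/2}$ for $i\le j$.
For finitely supported sequences let $(Hg)_i=\sum_{j\ge i}(a_i/a_j)g_j$ and $(H_0g)_i=\sum_{j\ge i}g_j$.
Since $\alpha>-1$, Schur's test with the sequence $(j+1)^{-1/2}$ shows that the matrix $(i+1)^{\alpha/2}(j+1)^{-\alpha/2-1}\mathbf 1_{\{i\le j\}}$ is bounded on $\ell^2$.
This and its case $\alpha=0$ give the Hardy inequalities
\begin{equation}\label{Hardy}
\norm{Hg}_{\ell^2}+\norm{H_0g}_{\ell^2}\lesssim\norm{((j+1)g_j)_j}_{\ell^2}.
\end{equation}

Let $v_j=(n_j+1)c_j$, $h=Hv$ and $y=H_0v$.
By \eqref{Euler}, the $i$-th coefficient of $(E-\mathcal N)u$ is
\begin{equation*}
2h_i+(d+2\alpha-2)(Hc)_i-(2n_i+d+2\alpha)c_i.
\end{equation*}
By \eqref{Hardy} the last two terms have $\ell^2$ norm $\lesssim\norm{v}_{\ell^2}$.
Moreover $v_i=h_i-(1+\epsilon_i)h_{i+1}$.
Thus \eqref{split} gives $\norm u_1\asymp\norm v_{\ell^2}+\norm h_{\ell^2}\asymp\norm h_{\ell^2}$.
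As also $v_i=y_i-y_{i+1}$,
\begin{equation*}
h-y=H\bigl((\epsilon_jy_{j+1})_j\bigr)=H_0\bigl((\epsilon_jh_{j+1})_j\bigr),
\end{equation*}
and \eqref{Hardy} yields $\norm h_{\ell^2}\asymp\norm y_{\ell^2}$.
\end{proof}
\end{proposition}

The space $\CC^\infty(\overline{B^d})$ is dense in $\HH^1_{W_\alpha}$ \cite[Lem.~2.2]{Ball}, and hence so are the polynomials.
We thus obtain the following transplantation result.

\begin{corollary}\label{cor:transplant}
For $\alpha>-1$, the unitary map $\LL^2_{W_\alpha}\to\LL^2_{W_0}$ that sends each $p^\alpha_{m,\nu,j}$ to $p^0_{m,\nu,j}$ restricts to an isomorphism of $\HH^1_{W_\alpha}$ onto $\HH^1_{W_0}$.
It intertwines the projectors $\proj_n$ of the two weights.
\end{corollary}

We return to the general setting.
Part \ref{it:endpoint} below is the endpoint estimate.
Part \ref{it:Markov} is a Markov inequality, known in many cases (see \cite{Disk,FS} and their references); we include it because it has a short proof from the same hypothesis.

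\begin{proposition}\label{pro:core}
The following hold uniformly in $N\ge1$.
\begin{enumerate}
\item\label{it:endpoint} $\norm{S_Nu}_{\BB_\infty}\lesssim\norm{u}_{\BB_1}$ for all $u\in\BB_1$.
\item\label{it:OP} $\norm{p}_{\BB_\infty}\lesssim N^{1/2}\norm{p}_0$ for all $p\in\VV_N$.
\item\label{it:Markov} $\norm{p}_1\lesssim N^2\norm{p}_0$ for all $p\in\poly^d_N$.
\end{enumerate}
\begin{proof}
The three statements involve only the couple $(\LL^2_w,\HH^1_w)$ and the projectors.
By \autoref{cor:transplant} we may therefore assume that $(\Omega,w)$ is admissible.
Let $\lambda=\kappa+d$, $c\in B$ and $0<t\le1/2$.
By \eqref{monotone} and a change of variables,
\begin{equation}\label{contraction}
\norm{T_{c,t}f}_0^2\le(1-t)^{-\lambda}\norm f_0^2.
\end{equation}
Consequently,
\begin{equation}\label{difference}
\begin{split}
\norm{f-T_{c,t}f}_0^2&=\norm{T_{c,t}f}_0^2-\norm f_0^2+2\re\langle f-T_{c,t}f,f\rangle\\
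&\le Ct\norm f_0^2+2\re\langle f-T_{c,t}f,f\rangle.
\end{split}
\end{equation}
These differences control the $K$-functional.
Indeed, $f-A_tf=\int\varphi(c)(f-T_{c,t}f)\dd c$ and $\nabla A_tf=\frac{1-t}t\int\nabla\varphi(c)(f-T_{c,t}f)\dd c$, so
\begin{equation}\label{modulus}
K(t,f)\lesssim t\norm f_0+\sup_{c\in B}\norm{f-T_{c,t}f}_0.
\end{equation}
For $t>1/2$ we just use $K(t,f)\le\norm f_0$.

Let $u\in\HH^1_w$ and $e=u-S_Nu$.
Since $T_{c,t}$ preserves $\poly^d_N$ and $e\perp\poly^d_N$,
\begin{equation*}
\abs{\langle e-T_{c,t}e,e\rangle}=\abs{\langle u-T_{c,t}u,e\rangle}\lesssim t\norm u_1\norm u_0.
\end{equation*}
Here we used $u-T_{c,t}u=\int_0^t(x-c)\cdot T_{c,s}\nabla u\dd s$ and \eqref{contraction}.
By \eqref{difference} and \eqref{modulus}, $K(t,e)^2\lesssim t\norm u_0\norm u_1$.
The same is true of $K(t,u)^2$, because $K(t,u)\le\min(\norm u_0,t\norm u_1)$.
Hence $\norm{S_Nu}_{\BB_\infty}^2\lesssim\norm u_0\norm u_1$, and part \ref{it:endpoint} follows from (I1).

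If $p\in\VV_N$, then $T_{c,t}p-(1-t)^Np\in\poly^d_{N-1}$, so $\langle p-T_{c,t}p,p\rangle=(1-(1-t)^N)\norm p_0^2\le Nt\norm p_0^2$.
Now \eqref{difference} and \eqref{modulus} give part \ref{it:OP}.

Let $E_c=(x-c)\cdot\nabla$.
Differentiating \eqref{contraction} at $t=0$ shows that the Hermitian form
$\mathfrak q(p,q)=\langle E_cp,q\rangle+\langle p,E_cq\rangle+\lambda\langle p,q\rangle$
is positive semidefinite on polynomials.
For $p\in\VV_n$ we have $E_cp-np\in\poly^d_{n-1}$, so $\mathfrak q(p,p)=(2n+\lambda)\norm p_0^2$.
For $q\in\VV_k$ with $k<n$, the Cauchy--Schwarz inequality then gives
\begin{equation*}
\abs{\langle E_cp,q\rangle}=\abs{\mathfrak q(p,q)}\le(2n+\lambda)\norm p_0\norm q_0.
\end{equation*}
So every block $\proj_kE_c\proj_n$ with $k,n\le N$ has norm at most $2N+\lambda$, and $E_c$ has norm at most $(N+1)(2N+\lambda)$ on $\poly^d_N$.
As $E_0-E_c=c\cdot\nabla$, part \ref{it:Markov} follows.
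\end{proof}
\end{proposition}

\begin{corollary}\label{cor:inverse}
For $N\ge2$ and $p\in\poly^d_N$ we have $\norm p_1\lesssim N^2K(N^{-2},p)$,
\begin{equation*}
\norm p_{1/2}\lesssim\sqrt{\log N}\,\norm p_{\BB_\infty}
\qquad\text{and}\qquad
(\forall\,r>1/2)\quad\norm p_r\lesssim N^{2r-1}\norm p_{\BB_\infty}.
\end{equation*}
\begin{proof}
Applied to the derivatives of $p$, the Markov inequality gives $\norm p_{k+1}\lesssim N^2\norm p_k$ for integer $k$.
So, in \eqref{absorb} with $r=2$ and $t$ a small multiple of $N^{-2}$, the last term can be absorbed.
This is the first claim.
It implies $\norm p_1\lesssim N\norm p_{\BB_\infty}$, whence $K(t,p)\lesssim\min(t^{1/2},Nt)\norm p_{\BB_\infty}$.
Inserting this in \eqref{Knorm} settles $1/2\le r<1$.
For $r\ge1$ we use $\norm p_r\lesssim N^{2r-2}\norm p_1$, which follows from the Markov inequality and (I3).
\end{proof}
\end{corollary}

\section{Proof of the sharp bounds and a trace corollary}\label{sec:main}

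\begin{proof}[Proof of the upper bounds in \autoref{thm:ball} and \autoref{thm:star}]
Let $\norm u_l=1$ and $v=u-R_Nu$.
Then $u-S_Nu=v-S_Nv$, and $\norm v_s\lesssim N^{s-l}$ for $0\le s\le l$ by \autoref{lem:Jackson}.
It remains to bound $\norm{S_Nv}_r$.

\emph{Case $r<1/2$.}
Interpolating between $\norm{S_Nf}_0\le\norm f_0$ and part \ref{it:endpoint} of \autoref{pro:core}, and using (I2), we find that the $S_N$ are uniformly bounded on $\HH^r_w$.
So $\norm{S_Nv}_r\lesssim N^{r-l}$.

\emph{Case $r\ge1/2$, $l>1/2$.}
With $s=\min(l,1)>1/2$ we have $K(t,v)\lesssim N^{-l}\min(1,(Nt)^s)$.
Therefore $\norm{S_Nv}_{\BB_\infty}\lesssim\norm v_{\BB_1}\lesssim N^{1/2-l}$, and \autoref{cor:inverse} finishes this case.

\emph{Case $r=l=1/2$.}
Write $v=v_0+v_1$ with
\begin{equation*}
\norm{v_0}_0+N^{-2}\norm{v_1}_1\le2K(N^{-2},v)\lesssim N^{-1}.
\end{equation*}
By the Markov inequality and (I3), $\norm{S_Nv_0}_{1/2}\lesssim N\norm{v_0}_0\lesssim1$.
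Next, $K(t,v_1)\lesssim Nt$ for all $t$, and $K(t,v_1)\le3K(t,v)$ for $t\ge N^{-2}$.
By the Cauchy--Schwarz inequality and \eqref{Knorm}, $\norm{v_1}_{\BB_1}\lesssim\sqrt{\log N}$.
Part \ref{it:endpoint} of \autoref{pro:core} and \autoref{cor:inverse} give $\norm{S_Nv_1}_{1/2}\lesssim\log N$.
\end{proof}

Since $\Err_N(l,r)>0$ for each $N$, lower bounds need only be proved for large $N$.
The first one is the usual dimension count.

\begin{lemma}\label{lem:width}
For all real $0\le r\le l$, $\Err_N(l,r)\gtrsim N^{r-l}$.
\begin{proof}
In a fixed compact cube in $\Omega$ place more than $\dim\poly^d_N$ disjointly supported translates of a smooth bump rescaled to diameter $\asymp1/N$.
Some nonzero linear combination $u$ of them is orthogonal to $\poly^d_N$, and $\norm u_l\lesssim N^l\norm u_0$.
Then $u-S_Nu=u$ and $\norm u_0\le\norm{u-R_Nu}_0\lesssim N^{-r}\norm u_r$.
\end{proof}
\end{lemma}

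\begin{proof}[Proof of the lower bounds in \autoref{thm:ball}]
By \autoref{lem:width} we may assume $r\ge1/2$.
Let $p_j\in\VV_{2j}$ be the radial basis polynomials (those with $m=0$).
Let $J=\lfloor N/2\rfloor+1$, so that $S_Np_j=p_j$ for $j<J$ and $S_Np_j=0$ for $j\ge J$.
For integers $1\le L\le L_0:=\lfloor J/2\rfloor$ put
\begin{equation*}
\tau_j=\max(0,1-\abs{j-J}/L),\qquad g_L=J^{-1}\sum_j(2j+1)\tau_j\,p_j.
\end{equation*}
Clearly $\norm{g_L}_0\lesssim L^{1/2}$.
If $f$ is a polynomial and $y_i=\sum_{j\ge i}(2j+1)\langle f,p_j\rangle$, summation by parts and \eqref{tails} give
\begin{equation*}
\abs{\langle f,g_L\rangle}=J^{-1}\Bigl\lvert\sum_{j\ge1}y_j(\tau_j-\tau_{j-1})\Bigr\rvert\lesssim J^{-1}L^{-1/2}\norm f_1.
\end{equation*}
By density this bound holds in $\HH^1_w$.
Hence $\abs{\langle f,g_L\rangle}\lesssim L^{1/2}K(1/(JL),f)$ for all $f\in\LL^2_w$, and so
\begin{equation}\label{dual}
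\norm f_{1/2}^2\gtrsim J\sum_{1\le2^k\le L_0}\abs{\langle f,g_{2^k}\rangle}^2,
\qquad
\norm f_r\gtrsim J^{2r-1/2}\abs{\langle f,g_{L_0}\rangle}\quad(r\le1).
\end{equation}
As $\langle p_J,g_L\rangle\ge2$, we obtain
\begin{equation}\label{pJ}
\norm{p_J}_{1/2}\gtrsim\sqrt{J\log J},\qquad\norm{p_J}_r\gtrsim J^{2r-1/2},
\end{equation}
the latter so far for $r\le1$.
To extend it to $r>1$, take $t=\sigma J^{-2}$ in \eqref{absorb} and use part \ref{it:OP} of \autoref{pro:core}:
\begin{equation*}
J^{3/2}\lesssim\norm{p_J}_1\lesssim\sigma^{-1/2}J^{3/2}+\sigma^{r-1}J^{2-2r}\norm{p_J}_r.
\end{equation*}
Then fix $\sigma$ large.

\emph{Case $l>1/2$.}
Fix an integer $k\ge l$ and let $u=(1-\abs x^2)^kp_{J-k}$.
Differentiation maps orthogonal polynomials of degree $n$ for $W_\alpha$ to orthogonal polynomials of degree $n-1$ for $W_{\alpha+1}$ \cite[Prop.~3.2]{Ball}.
So repeated use of \eqref{eigen} gives $\int\abs{\nabla_ip_{J-k}}^2W_{\alpha+i}\lesssim J^{2i}$.
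By Leibniz's rule, $\abs{\nabla_su}\lesssim\sum_{i\le s}(1-\abs x^2)^i\abs{\nabla_ip_{J-k}}$ for integers $s\le k$.
Thus $\norm u_s\lesssim J^s$ and, by (I3), $\norm u_l\lesssim J^l$.

The polynomial $u$ is radial and of degree $2J$.
If $\ell_j$ denotes the leading coefficient of $P_j$, it follows that $u-S_Nu=(-1)^k(\ell_{J-k}/\ell_J)\,p_J$.
By \cite[Eqs.~(4.3.3) and (4.21.6)]{Szego}, $\ell_{J-k}/\ell_J\to4^{-k}$.
The claim now follows from \eqref{pJ}.

\emph{Case $r=l=1/2$.}
For $1\le L\le L_0$ let
\begin{equation*}
u_L=\sum_{j=J-L}^{J+L-1}\frac{J}{(2j+1)(j-J+1/2)}\,p_j,\qquad u=u_{L_0}.
\end{equation*}
Then $\norm u_0\lesssim1$ and $\norm{u-u_L}_0\lesssim L^{-1/2}$.
By antisymmetry, the inner sum in \eqref{tails} for $u_L$ equals $J\sum_{s=\abs{i-J}}^{L-1}(s+1/2)^{-1}$.
This vanishes if $\abs{i-J}\ge L$ and is $\lesssim J\log(2L/(\abs{i-J}+1))$ otherwise.
Hence $\norm{u_L}_1\lesssim JL^{1/2}$ and $K(1/(JL),u)\lesssim L^{-1/2}$.
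Together with $K(t,u)\lesssim\min(1,tJ^{3/2})$, this shows that $\norm u_{\BB_\infty}\lesssim J^{1/2}$.
By \autoref{cor:inverse}, $\norm u_{1/2}^2\lesssim J\log J$.
On the other hand,
\begin{equation*}
\langle u-S_Nu,g_L\rangle=\sum_{s=0}^{L-1}\frac{1-s/L}{s+1/2}\gtrsim\log(2L),
\end{equation*}
so \eqref{dual} gives $\norm{u-S_Nu}_{1/2}^2\gtrsim J(\log J)^3$.
\end{proof}

In a general domain there is no explicit basis to test with.
We use instead the fact that the Markov inequality is sharp.

\begin{lemma}\label{lem:MarkovSharp}
Let $(\Omega,w)$ be admissible and $r>0$.
For infinitely many $N$ there exists $0\ne q\in\poly^d_N$ with $\norm q_r\gtrsim N^{2r}\norm q_0$.
\begin{proof}
Let $x^*$ maximize the first coordinate on $\overline\Omega$.
Put $h(x)=x_1^*-x_1$, $D=\operatorname{diam}\Omega$, $\lambda=\kappa+d$ and $\mu(s)=\int_{\Omega\cap\{h<s\}}w$.
By \eqref{tempered}, $w\gtrsim\delta^\kappa$.
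Integrating over $(1-t)x^*+tB(0,\rho)$, with $t$ a small multiple of $s$, gives $\mu(s)\gtrsim s^\lambda$ for small $s$.
So the continuous function $\mu(s)/s^{\lambda+1}$ tends to infinity at $0$ and to $0$ at infinity.
Hence there are arbitrarily small $s$ with
\begin{equation}\label{doubling}
(\forall\,s'\ge s)\quad\mu(s')\le(s'/s)^{\lambda+1}\mu(s).
\end{equation}

With $\mathsf T_n$ the Chebyshev polynomial, let $U_n(y)=D\,(1-\mathsf T_n(1-y/D))/(n^2y)$.
This polynomial has $U_n(0)=1$ and $U_n'(0)=-(n^2-1)/(6D)$.
On $[0,D]$ it satisfies $0\le U_n(y)\le\min(1,2D/(n^2y))$ and, by the classical Markov inequality, $\abs{U_n''}\lesssim n^4$.
So there is $c_0>0$ such that $U_n\ge1/2$ and $\abs{U_n'}\gtrsim n^2$ on $[0,c_0n^{-2}]$ for $n\ge2$.

Given a small $s$ satisfying \eqref{doubling}, let $n=\lfloor(c_0/s)^{1/2}\rfloor$, $q=(U_n\circ h)^k$ and $N=kn$, where $k>\lambda+1$ is a fixed integer.
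Then
\begin{equation*}
\norm q_0^2\lesssim\sum_{j\ge0}2^{-2kj}\mu(2^js)\lesssim\mu(s)
\qquad\text{and}\qquad
\norm q_1^2\gtrsim n^4\mu(s).
\end{equation*}
This is the claim for $r=1$.
For $r<1$ use $\norm q_1\lesssim N^2K(N^{-2},q)\lesssim N^{2-2r}\norm q_r$.
For $r>1$ use \eqref{absorb} with $t$ a large multiple of $N^{-2}$ and $K(t,q)\le\norm q_0$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of the lower bounds in \autoref{thm:star}]
The first one is \autoref{lem:width}.
Let $r>1/2$ and suppose that $\Err_n(l,r)=o(n^{2r-1/2-l})$.
By \eqref{RK} and part \ref{it:OP} of \autoref{pro:core}, there is an integer $C_0$ such that $\norm{p-R_{C_0n}p}_0\le\frac12\norm p_0$ for all $n\ge1$ and $p\in\VV_n$.
So $\proj_nR_{C_0n}$ is invertible on $\VV_n$, with inverse of norm at most $2$.
By \autoref{lem:Jackson}, every $p\in\VV_n$ is therefore $\proj_nu$ for some $u$ with $\norm u_l\lesssim n^l\norm p_0$.
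As $\proj_n=(I-S_{n-1})-(I-S_n)$, we get $\norm p_r\le o(n^{2r-1/2})\norm p_0$ uniformly on $\VV_n$.
By the Cauchy--Schwarz inequality,
\begin{equation*}
\norm q_r\le\sum_{n=0}^N\norm{\proj_nq}_r\le o(N^{2r})\norm q_0
\end{equation*}
uniformly on $\poly^d_N$.
This contradicts \autoref{lem:MarkovSharp}.
\end{proof}

For triangles and tetrahedra the following result is \cite[Cor.~1.2]{MW}.

\begin{corollary}\label{cor:trace}
Let $\Omega$ be bounded and star-shaped with respect to a ball, $w=1$ and $l>1/2$.
Then
\begin{equation*}
(\forall\,N\ge1)\ (\forall\,u\in\HH^l(\Omega))\quad\norm{u-S_Nu}_{\LL^2(\partial\Omega)}\lesssim N^{1/2-l}\norm u_l.
\end{equation*}
\begin{proof}
The domain is Lipschitz and its outer normal $\mathbf n$ satisfies $x\cdot\mathbf n\ge\rho$ almost everywhere.
Let $f\in\HH^1(\Omega)$ and $e=f-S_Nf$.
As $x\cdot\nabla S_Nf\in\poly^d_N$, the divergence theorem gives
\begin{equation*}
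\int_{\partial\Omega}\abs e^2\,x\cdot\mathbf n=d\norm e_0^2+2\re\langle x\cdot\nabla f,e\rangle\lesssim\norm f_0\norm f_1.
\end{equation*}
By (I1), $\norm{f-S_Nf}_{\LL^2(\partial\Omega)}\lesssim\norm f_{\BB_1}$ for $f\in\BB_1$.
Take $f=u-R_Nu$, whose $\BB_1$ norm was bounded at the start of this section.
\end{proof}
\end{corollary}

\section{A counterexample among Lipschitz domains}\label{sec:counter}

We construct a domain in $\Complex^3$ whose symmetries reduce $S_N$, on a suitable subspace, to a projector onto polynomials in one complex variable.
The measure of the reduced problem is the area of a thin sector plus a concentrated mass at its vertex.
We first need polynomials that peak at such a vertex; they are truncations of a classical canonical product.

\begin{lemma}\label{lem:peak}
Let $1<\beta<2$ and $F_n(g)=\prod_{k=1}^n(1-(n/k)^\beta g)$.
There exist $A,c,C>0$ and a sector $\Sigma=\{0<\abs g<g_0,\ \abs{\arg g}<\eta\}$, $0<\eta<\pi/2$, such that for all $n\ge1$,
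\begin{equation*}
\abs{F_n(g)}\le(1+A\abs g^{1/2})^{2n}\ \text{ in }\Complex
\qquad\text{and}\qquad
\abs{F_n(g)}\le Ce^{-cn\abs g^{1/\beta}}\ \text{ in }\Sigma.
\end{equation*}
\begin{proof}
Let $s=n\abs g^{1/\beta}$ and $C_1=\int_0^\infty\log(1+y^{-\beta})\dd y$.
Then
\begin{equation}\label{growth}
\abs{F_n(g)}\le F_n(-\abs g)\le e^{C_1s}.
\end{equation}
Take $A=e^{C_1/2}$.
If $\abs g\le1$, then $s\le n\abs g^{1/2}$, and the first bound follows from $e^{C_1x/2}\le1+Ax$ on $[0,1]$.
If $\abs g\ge1$, then $\abs{F_n(g)}\le\abs g^nF_n(-1)\le(A\abs g^{1/2})^{2n}$.

Let $f_\eta(y)=\log\abs{1-e^{i\eta}y^{-\beta}}$.
As $\eta\downarrow0$, monotone convergence gives
\begin{equation*}
\int_0^\infty f_\eta\to\int_0^\infty\log\abs{1-y^{-\beta}}\dd y=\pi\cot(\pi/\beta)<0.
\end{equation*}
Fix a small $\eta>0$ with $\int_0^\infty f_\eta=:-3c<0$.
The function $f_\eta$ is continuous, monotone near $0$ and $O(y^{-\beta})$ at infinity, so its Riemann sums converge.
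Thus $\sum_{k\ge1}f_\eta(k/s)\le-2cs$ for all $s$ larger than some $s_0$.
For small $\abs g$ we also have $\sum_{k>n}\abs{f_\eta(k/s)}\lesssim s^\beta n^{1-\beta}=s\abs g^{1-1/\beta}$, so this sum is at most $cs$ if $\abs g<g_0$ and $g_0$ is small.
Hence, for $g\in\Sigma$ and $s>s_0$, $\log\abs{F_n(g)}\le\sum_{k=1}^nf_\eta(k/s)\le-cs$.
For $s\le s_0$ use \eqref{growth}.
\end{proof}
\end{lemma}

\begin{proof}[Proof of \autoref{thm:Lipschitz}]
Choose $\beta\in(1,2)$ so that $\sigma:=4-2\beta$ satisfies $\sigma\max(2,r)<\min(\varepsilon,r)$, and let $A$ and $\Sigma$ be as in \autoref{lem:peak}.
Let first $d=6$.
We write points of $\Real^6=\Complex^3$ as $z=(z_0,z')$ with $z'=(z_1,z_2)$, and put
\begin{equation*}
\zeta=z_1/z_0,\qquad g=z_1z_2/z_0^2,\qquad s=\abs{z_0}+2A\abs{z'}.
\end{equation*}
Our domain is $\Omega=\Omega_0\cup\Omega_1$, where
\begin{equation*}
\Omega_0=\{s<1\},\qquad\Omega_1=\{0<\abs{z_0}<1,\ (\zeta,g)\in D\},\qquad D=\{1<\abs\zeta<2\}\times\Sigma.
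\end{equation*}

\emph{Step 1: geometry.}
The set $\Omega$ is open, bounded and star-shaped with respect to $0$.
Away from $\overline{\Omega_1}$ it coincides with the convex set $\Omega_0$.
At a point of $\partial\Omega\cap\overline{\Omega_1}$ we have $z_0z_1\ne0$ and $s\ge1$, and both $(z_0,\zeta,g)$ and $(s,\arg z_0,\zeta,g)$ are smooth local coordinates.
If $s>1$, then in the first system $\Omega$ is locally the product of the unit disk and $D$.
If $s=1$, then $\abs{z_0}<1$, and in the second system the complement of $\Omega$ is locally $[1,\infty)\times\Real\times(\Complex^2\setminus D)$.
Being locally the region on one side of a Lipschitz graph is preserved by products, complements and smooth changes of coordinates.
So $\Omega$ is Lipschitz.

In the coordinates $(z_0,\zeta,g)$ the volume element has density $\abs{z_0}^4\abs\zeta^{-2}$.
Hence, for every polynomial $F$ of one complex variable,
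\begin{equation}\label{Omega1}
\int_{\Omega_1}\abs{z_0^NF(g)}^2\asymp N^{-1}\norm F_{\LL^2(\Sigma)}^2.
\end{equation}

\emph{Step 2: the function to be projected.}
Fix a nonzero smooth $\chi\ge0$ with compact support in $\{(a,a')\in\Real^2:a>2Aa'>0\}$.
For large $N$ let
\begin{equation*}
u(z)=z_0^N\,\chi\bigl(N(1-\abs{z_0}),N\abs{z'}\bigr).
\end{equation*}
Its support lies in $\Omega_0$ and has volume $\asymp N^{-5}$, and $\abs{z_0}^N\asymp1$ there.
Thus
\begin{equation}\label{usize}
\norm u_k\lesssim N^{k-5/2}\quad\text{for each real }k\ge0,\qquad m_N:=\langle z_0^N,u\rangle\asymp N^{-5}.
\end{equation}

The rotations $z\mapsto e^{i\theta}z$ and $z\mapsto(z_0,e^{i\theta}z_1,e^{-i\theta}z_2)$ preserve $\Omega$, so composition with them commutes with $S_N$.
The first multiplies $u$ by $e^{iN\theta}$ and the second leaves $u$ unchanged.
The only monomials in $z$ and $\bar z$ of degree at most $N$ that transform in this way are the $z_0^{N-2k}(z_1z_2)^k$.
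Therefore
\begin{equation*}
p:=S_Nu=z_0^NF(g)
\end{equation*}
for a polynomial $F$ of degree at most $n:=\lfloor N/2\rfloor$.
Integrating over the argument of $z_1$ in $\Omega_0$ we also see that
\begin{equation}\label{evaluation}
\langle z_0^NG(g),u\rangle=m_NG(0)\quad\text{for every polynomial $G$ of degree at most }n.
\end{equation}

\emph{Step 3: $F$ peaks at the vertex.}
Let $q=z_0^NF_n(g)$, a polynomial of degree $N$.
By \autoref{lem:peak}, $\abs q\le(\abs{z_0}+A\abs{z'})^N$, so
\begin{equation*}
\int_{\Omega_0}\abs q^2\lesssim N^{-1}\int_{\abs{z'}<1/(2A)}(1-A\abs{z'})^{2N}\dd z'\lesssim N^{-5}.
\end{equation*}
By the same lemma and \eqref{Omega1}, $\int_{\Omega_1}\abs q^2\lesssim N^{-1-2\beta}$.
Hence $\norm q_0^2\lesssim N^{\sigma-5}$.
By \eqref{evaluation}, $m_N=\langle q,u\rangle=\langle q,p\rangle\le\norm q_0\norm p_0$ and $\norm p_0^2=\langle p,u\rangle=m_NF(0)$.
It follows that
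\begin{equation*}
F(0)\ge m_N/\norm q_0^2\gtrsim N^{-\sigma}.
\end{equation*}
On the other hand, \eqref{Omega1} and $\norm p_0\le\norm u_0$ give $\norm F_{\LL^2(\Sigma)}\lesssim N^{-2}$.
The planar Agmon inequality $\norm F_{\LL^\infty(\Sigma)}^2\lesssim\norm F_{\LL^2(\Sigma)}\norm F_{\HH^2(\Sigma)}$ \cite[Ch.~5]{AF} then forces $\norm F_{\HH^2(\Sigma)}\gtrsim N^{2-2\sigma}$.
Now $\partial_{z_2}^kp=(\zeta/z_0)^kz_0^NF^{(k)}(g)$ and $\abs{\zeta/z_0}>1$ in $\Omega_1$.
By \eqref{Omega1},
\begin{equation}\label{H2}
\norm p_2\gtrsim N^{4-2\sigma-5/2}.
\end{equation}

\emph{Step 4: other orders.}
A bounded Lipschitz domain is a finite union of domains that are star-shaped with respect to balls \cite[\S~1.1.9]{Mazya}.
So part \ref{it:Markov} of \autoref{pro:core} holds in $\Omega$, and $\norm p_3\lesssim N^2\norm p_2$.
If $r\le2$, the standard interpolation inequality $\norm p_2^{3-r}\lesssim\norm p_r\norm p_3^{2-r}$ then gives $\norm p_2\lesssim N^{4-2r}\norm p_r$.
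If $r>2$, we use $\norm p_2\lesssim\norm p_0^{1-2/r}\norm p_r^{2/r}$.
In both cases \eqref{H2} yields
\begin{equation*}
\norm p_r\gtrsim N^{2r-\sigma\max(2,r)-5/2}.
\end{equation*}
By \eqref{usize} and the choice of $\sigma$, $\norm u_r=o(\norm p_r)$, and so $\norm{u-p}_r\gtrsim N^{2r-l-\varepsilon}\norm u_l$ for large $N$.

For $d>6$ take $\Omega\times(-1,1)^{d-6}$ and the same $u$.
A monomial of degree at most $N$ that is multiplied by $e^{iN\theta}$ under $z\mapsto e^{i\theta}z$ cannot contain the new variables, so the argument is unchanged.
\end{proof}

\begin{remark}[What is not settled]
Outside the ball we have not treated weights that blow up at the boundary, since \eqref{contraction} fails for them.
For general admissible pairs we have not shown that the logarithms at $r=1/2$ are needed, and the lower bound for $r>1/2$ is proved only along a sequence of degrees.
We do not know whether the upper bounds of \autoref{thm:star} can fail in a smooth domain, or in a Lipschitz domain of dimension $2\le d\le5$.
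\end{remark}

\subsection*{Conclusion}

In the ball the order of the projection error is now known for every dimension, every Gegenbauer weight and all real $0\le r\le l$.
Compared with best approximation, the projector loses nothing for $r<1/2$, a logarithmic factor for $r=1/2$ and the factor $N^{r-1/2}$ for $r>1/2$.
The same exponents govern every admissible pair, and star-shapedness with respect to a ball cannot be replaced by Lipschitz regularity together with star-shapedness with respect to a point.

\end{document}
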